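# The diffusive–dispersive limit of scalar conservation laws by direct comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Correia–LeFloch theorem on vanishing nonlinear diffusion and dispersion for multidimensional scalar conservation laws. One integral identity yields both the a priori bounds and the convergence. The main point is that the distance from the solution to a translate of an ordinary viscous solution is, up to small errors, a subsolution of the heat equation in the translation variable. The proof uses no Young measures, no compactness theorem and no induction on exponents.

## 1. Introduction

Let $f\in C^1(\mathbb R;\mathbb R^d)$, $b\in C(\mathbb R^d;\mathbb R^d)$ and $T<\infty$. We consider solutions $u^\varepsilon$ of

$$
u_t+\operatorname{div}f(u)=\varepsilon\operatorname{div}b(\nabla u)+\delta\sum_{j=1}^d\partial_j^3u,\qquad u(0)=u_0^\varepsilon, \tag{1}
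$$

as $\varepsilon\downarrow0$ and $\delta=\delta(\varepsilon)\to0$. As in [4], the solutions are assumed to be *regular*: smooth on $\mathbb R^d\times[0,T]$ and rapidly decaying in $x$ with their derivatives. This regularity need not be uniform in $\varepsilon$.

An *entropy solution* is a weak solution $U\in L^\infty(0,T;L^1\cap L^q)$ of $U_t+\operatorname{div}f(U)=0$ that attains its datum $u_0$ in $L^1_{\rm loc}$ and satisfies

$$
\partial_t|U-k|+\operatorname{div}\big[\operatorname{sgn}(U-k)(f(U)-f(k))\big]\le0\qquad(k\in\mathbb R).
$$

If $|f(s)|\le C(1+|s|^m)$ with $m<q$, there is at most one such solution [12, 16]. This fact only entitles us to say "the" entropy solution. Our proof does not use it.

### Known results

Correia and LeFloch [4] use the following hypotheses:

- (H1) $|f'(s)|\le C(1+|s|^{m-1})$.
- (H2) $c|\lambda|^{r+1}\le\lambda\cdot b(\lambda)\le C|\lambda|^{r+1}$.
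- (H3) $b\in C^1$ and $\xi\cdot Db(\lambda)\xi\ge c|\xi|^2$.

They take $q=2+n(r-1)$ with $n\ge0$ an integer. Their data $u_0^\varepsilon\in C_c^\infty$ converge to $u_0$ in $L^1\cap L^q$ and satisfy $\|u_0^\varepsilon\|_2\le\|u_0\|_2$. They obtain convergence to the entropy solution in $L^s(0,T;L^p_{\rm loc})$, for all $s<\infty$ and $p<q$, in three cases.

| Result in [4] | Diffusion | Exponent in (H1) | Dispersion |
|---|---|---|---|
| Theorem 3.1 | (H2), $r\ge2$ | $m<q$ | $\delta=o(\varepsilon^{3/(r+1)})$ |
| Theorem 3.2 | (H2), (H3), $r=1$ | $m\le1$ | $\delta=o(\varepsilon^2)$ |
| Theorem 3.3 | (H2), (H3), $r\ge1$ | $m\le\frac{2r}{r+1}$ | $\delta=o(\varepsilon^{(r+3)/(r+1)})$ |

Two points in these statements need care.

- The upper bound in (H2) is used in [4] in the form $|b(\lambda)|\le C|\lambda|^r$, and we read Theorem 3.1 accordingly. We will need less than this.
- The theorems are printed with $L^p(\mathbb R^d)$, but their proofs give $L^p_{\rm loc}$ (see [4, Corollary 2.5]). The appendix shows that all three are false at $p=1$ without "loc".

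The proof in [4] follows the one-dimensional work of Schonbek [15] and LeFloch–Natalini [14]. It obtains the $L^q$ bound by induction on $n$, extracts a Young measure, and verifies its entropy inequalities and strong initial trace. It then applies the DiPerna–Szepessy uniqueness theorem for measure-valued solutions [6, 16].

Kondo and LeFloch [11] use the same framework for linear diffusion, assuming $\varepsilon\|\nabla u_0^\varepsilon\|_2\le C$. The other multidimensional approaches I know use velocity averaging [9, 10] or H-measures [8]. Both of these tools require a nondegenerate flux.

### The result

We assume only

$$
\lambda\cdot b(\lambda)\ge c|\lambda|^{r+1},\qquad |b(\lambda)|=o(|\lambda|^{r+1})\quad\text{as }|\lambda|\to\infty. \tag{2}
$$

**Theorem.** *Assume (2). Let $2\le q<\infty$ and $u_0\in L^1\cap L^q$. Suppose that $u_0^\varepsilon$ is bounded in $L^q$ and tends to $u_0$ in $L^2$. Assume one of the following:*

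- **(A)** *$r\ge2$ and $\delta=o(\varepsilon^{3/(r+1)})$.*
- **(B)** *$r\ge1$, $q=2$, (H3) holds, $|f'(s)-f'(0)|\le C|s|^{(r-1)/(r+1)}$, and $\delta=o(\varepsilon^{(r+3)/(r+1)})$.*

*Then $u^\varepsilon$ stays bounded in $L^\infty(0,T;L^q)$ as $\varepsilon\to0$. There is $U\in L^\infty(0,T;L^1\cap L^q)$ such that, uniformly in $t\in[0,T]$,*

$$
u^\varepsilon(t)\to U(t)\quad\text{in }L^p_{\rm loc}\text{ for }1\le p<q,\quad\text{and in }L^p(\mathbb R^d)\text{ for }2\le p<q.
$$

*If $|f(s)|\le C(1+|s|^m)$ for some $m<q$, then $U$ is the entropy solution with datum $u_0$.*

This contains all three theorems of [4].

- Theorem 3.1 follows from (A).
- Theorem 3.2 follows from (B) with $r=1$. Here the second half of (2) follows from (H2) and (H3) exactly as printed. Indeed, apply $(b(\lambda)-b(\mu))\cdot(\lambda-\mu)\ge0$ with $\mu=R\,b(\lambda)/|b(\lambda)|$. This gives $R|b(\lambda)|\le C|\lambda|^{r+1}+C_R(1+|\lambda|)$ for every $R>0$.
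- Theorem 3.3 coincides with Theorem 3.2. The lower bound in (H2) forces $b(0)=0$, so (H2) and (H3) give $c|\lambda|^2\le C|\lambda|^{r+1}$. Letting $\lambda\to0$ forces $r=1$, and hence $q=2$.

Case (B) also gives content to the scaling of Theorem 3.3 when $r>1$, since it allows $b(\lambda)=\lambda+|\lambda|^{r-1}\lambda$.

### What is new

The main contribution is the proof. One application of Gronwall's lemma replaces the induction on exponents. One elementary comparison replaces the Young measure, its entropy inequalities and initial trace, and the DiPerna–Szepessy theorem.

Several improvements come with it. Convergence is uniform in time, and global in space for $2\le p<q$. In case (A), $q$ may be any real number at least $2$, and convergence needs no growth condition on $f$. In case (B), no bound on $\nabla u_0^\varepsilon$ is needed, whereas one is used tacitly in [4, (4.15)].

The comparison is a form of the Kružkov–Kuznetsov method [12, 13]. Smoothing $|u-v|$ at a cost involving the variation of only one function is an idea from error analysis; see [2, 3]. Comparison with a viscous solution is used for stochastic equations in [1]. The energy estimate, the cubic form of the dispersive term and the $H^1$ energy method come from [4] and its predecessors.

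### The only outside fact used

For smooth $g$, $\nu>0$ and $v_0\in C_c^\infty$, the semilinear heat equation

$$
v_t+\operatorname{div}g(v)=\nu\Delta v,\qquad v(0)=v_0, \tag{3}
$$

has a regular solution, and

$$
\|v(t)\|_p\le\|v_0\|_p\quad(1\le p\le\infty),\qquad \|\nabla v(t)\|_1\le V:=\sum_j\|\partial_jv_0\|_1. \tag{4}
$$

This is textbook material; see [5, §6.3] or [7, Chapter II]. We do not assume that $v$ converges as $\nu\to0$.

## 2. Proof in case (A)

Write $u=u^\varepsilon$. Unmarked integrals are over $x\in\mathbb R^d$. The symbol $o(1)$ refers to $\varepsilon\to0$ with all auxiliary functions fixed. Constants $C$ are independent of $\varepsilon$. Both are uniform in $x$, $t$ and the shift $z$ introduced below.

### Step 1. One identity

Let $v$ be a regular solution of (3), and put $w=u-v$. For smooth $\eta$ with $\eta(0)=\eta'(0)=0$,

$$
\begin{aligned}
\frac d{dt}\int\eta(w)={}&-\int\nabla v\cdot\Big(\int_v^u\eta''(s-v)\big(f'(s)-g'(v)\big)\,ds\Big)\\
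&-\nu\int\eta'(w)\Delta v\\
&-\varepsilon\int\eta''(w)\,b(\nabla u)\cdot\nabla w\\
&+\delta\sum_j\int\Big(\tfrac12\eta'''(w)(\partial_jw)^3+\eta'(w)\partial_j^3v\Big).
\end{aligned}\tag{5}
$$

To prove this, subtract (3) from (1), multiply by $\eta'(w)$ and integrate. For the first line, use $\eta'(w)=\int_v^u\eta''(s-v)\,ds$ and

$$
\eta'(w)\operatorname{div}f(u)=\operatorname{div}\int_v^u\eta'(s-v)f'(s)\,ds+\nabla v\cdot\int_v^u\eta''(s-v)f'(s)\,ds.
$$

For the last line, write $u=w+v$ and integrate by parts twice:

$$
\int\eta'(w)\partial_j^3w=-\int\eta''(w)\,\partial_jw\,\partial_j^2w=\tfrac12\int\eta'''(w)(\partial_jw)^3.
$$

### Step 2. A priori bounds

Put $D=\varepsilon|\nabla u|^{r+1}$. Taking $v=0$ and $\eta(s)=s^2$ in (5) gives

$$
\sup_t\|u(t)\|_2^2+\int_0^T\!\!\int D\le C. \tag{6}
$$

For each $\gamma>0$, (2) gives $\varepsilon|b(\nabla u)|\le\varepsilon C_\gamma+\gamma D$. Hence

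$$
\varepsilon|b(\nabla u)|\le o(1)(1+D). \tag{7}
$$

So far (A) has not been used. Under (A) we have $3/(r+1)\le1$, so

$$
|\delta|\,|\nabla u|^3=|\delta|\,\varepsilon^{-3/(r+1)}D^{3/(r+1)}\le o(1)(1+D). \tag{8}
$$

Define $\theta$ by $\theta''(s)=(1+s^4)^{(q-2)/4}$ and $\theta(0)=\theta'(0)=0$. Then $\theta(s)$ is comparable to $s^2+|s|^q$, and

$$
|\theta'''(s)|=\frac{(q-2)|s|^3}{1+s^4}\,\theta''(s)\le C\min\{\theta(s),\theta''(s)\}.
$$

Take $v=0$ and $\eta=\theta$ in (5), and use (8). For small $\varepsilon$,

$$
\frac d{dt}\int\theta(u)\le-c\int\theta''(u)D+o(1)\int\big(\theta(u)+\theta''(u)D\big)\le\int\theta(u).
$$

By Gronwall's lemma, $u^\varepsilon$ is bounded in $L^\infty(0,T;L^q)$.

### Step 3. Comparison with a viscous solution

Set $\mathcal N(h)=\int\min(|h|,h^2)$.

**Lemma.** *Fix a solution $v$ of (3) satisfying (4), and fix $\sigma\in(0,1]$. Put*

$$
\omega=\sup\big\{|f'(s)-g'(k)|:\ |k|\le\|v_0\|_\infty,\ |s-k|\le\sigma\big\}.
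$$

*Then*

$$
\limsup_{\varepsilon\to0}\ \sup_{0\le t\le T}\ \tfrac14\,\mathcal N\big(u^\varepsilon(t)-v(t)\big)\le\|u_0-v_0\|_1+V\big(\sqrt{2d\nu T}+T\omega\big). \tag{9}
$$

*Proof.* Choose a smooth, even, convex $\eta$ with $\eta(0)=0$, such that $\eta'(s)=s/\sigma$ on $[0,\sigma/2]$ and $\eta'=1$ on $[\sigma,\infty)$. Then

$$
\tfrac14\min(|s|,s^2)\le\eta(s)\le|s|,\qquad|\eta'(s)|\le C|s|,\qquad|\eta'''(s)|\le C\min(1,s^2).
$$

For $z\in\mathbb R^d$ define

$$
F(z,t)=\int\eta\big(u(x,t)-v(x+z,t)\big)\,dx.
$$

Apply (5) to the translate $v(\cdot+z,\cdot)$, still written $v$, and estimate its four lines in order.

1. *Flux.* The function $\eta''\ge0$ is supported in $[-\sigma,\sigma]$ and has integral $1$ on each half-line. By (4), the first line is at most $V\omega$.

2. *Viscosity.* Since $\Delta_zF=\int\big(\eta''(w)|\nabla v|^2-\eta'(w)\Delta v\big)$, the second line is at most $\nu\Delta_zF$.

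3. *Diffusion.* Since $b(\nabla u)\cdot\nabla u\ge0$, the third line is at most $C\int\varepsilon|b(\nabla u)|\,|\nabla v|$. By (7), and because $\nabla v$ is bounded in $L^1\cap L^\infty$, this is at most $o(1)\big(1+\int D\big)$.

4. *Dispersion.* By (8) and the boundedness of $\nabla v$,
$$
|\delta|\,|\eta'''(w)|\,|\nabla w|^3\le o(1)\,|\eta'''(w)|\,(1+D)\le o(1)(w^2+D).
$$
Also $\delta\int\eta'(w)\partial_j^3v=O(|\delta|)$. By (6), the fourth line is at most $o(1)\big(1+\int D\big)$.

Using (6) once more, we obtain

$$
\partial_tF-\nu\Delta_zF\le V\omega+e_\varepsilon(t),\qquad\int_0^Te_\varepsilon(t)\,dt\to0, \tag{10}
$$

where $e_\varepsilon\ge0$ does not depend on $z$.

At time zero, $|\eta'(s)|\le C|s|$ and the $L^2$ convergence of the data give

$$
F(z,0)=\int\eta\big(u_0-v_0(\cdot+z)\big)+o(1)\le\|u_0-v_0\|_1+V|z|+o(1). \tag{11}
$$

For fixed $\varepsilon$, the function $F$ and its derivatives are bounded, so Duhamel's formula for $\partial_t-\nu\Delta_z$ applies. The heat kernel is a probability density with first absolute moment at most $\sqrt{2d\nu t}$. Therefore (10) and (11) give

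$$
F(0,t)\le\|u_0-v_0\|_1+V\sqrt{2d\nu t}+tV\omega+o(1).
$$

Since $F(0,t)\ge\frac14\mathcal N(u(t)-v(t))$, this proves (9). ∎

### Step 4. Conclusion

Choose $v_{0,n}\in C_c^\infty$ tending to $u_0$ in $L^1\cap L^q$. Given $\sigma$, take $\nu=\sigma$ and a smooth $g$ with $|g-f|+|g'-f'|\le\sigma$ on $\mathbb R$. Such a $g$ is obtained by mollification and a partition of unity.

For fixed $n$, we have $\omega\to0$ as $\sigma\to0$, because $f'$ is uniformly continuous on bounded sets. We can therefore choose $\sigma_n\le1/n$ so that the last term in (9) is at most $1/n$. Call the resulting flux and solution $g_n$ and $v_n$.

Convergence to zero in the Banach space $L^1+L^2$ is equivalent to $\mathcal N\to0$. Indeed,

$$
\|h\|_{L^1+L^2}\le\mathcal N(h)+\mathcal N(h)^{1/2},\qquad\mathcal N(h_1+h_2)\le4\big(\|h_1\|_1+\|h_2\|_2^2\big).
$$

Thus, with $X=C([0,T];L^1+L^2)$, the Lemma gives

$$
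\lim_{n\to\infty}\ \limsup_{\varepsilon\to0}\ \|u^\varepsilon-v_n\|_X=0.
$$

By the triangle inequality, $u^\varepsilon$ is Cauchy in $X$, and $v_n$ converges to the same limit $U$. In particular $U\in C([0,T];L^1_{\rm loc})$ and $U(0)=u_0$. By (4) and Fatou's lemma, $U(t)$ is bounded in $L^1\cap L^q$.

Interpolation between $L^1_{\rm loc}$ and $L^q$ shows that $u^\varepsilon$ and $v_n$ converge in $L^p_{\rm loc}$ for $1\le p<q$, uniformly in time. For $2\le p<q$ and $K\ge1$,

$$
\int|h|^p\le K^{p-1}\mathcal N(h)+K^{p-q}\int|h|^q.
$$

Take $h=u^\varepsilon(t)-U(t)$, let $\varepsilon\to0$, and then let $K\to\infty$. This gives the global convergence.

Finally, multiplying (3) by smooth increasing approximations of $\operatorname{sgn}(v_n-k)$ gives

$$
\partial_t|v_n-k|+\operatorname{div}\big[\operatorname{sgn}(v_n-k)(g_n(v_n)-g_n(k))\big]\le\sigma_n\Delta|v_n-k|.
$$

Suppose $|f(s)|\le C(1+|s|^m)$ with $m<q$. We have $g_n\to f$ uniformly and $v_n\to U$ in $L^p_{\rm loc}$ for all $p<q$. So we can pass to the limit in this inequality and in (3). Hence $U$ is an entropy solution. ∎

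## 3. Proof in case (B)

Since $q=2$, estimate (6) is the required $L^q$ bound. The only other use of (A) was to bound the cubic term in item 4 of the Lemma. We bound that term differently after a short initial time.

Put $\ell=\varepsilon^{1/(r+1)}$ and $\alpha=\frac{r-1}{r+1}$. Hölder's inequality and (6) give

$$
\big\||h|^\alpha\nabla h\big\|_2\le\|h\|_2^\alpha\,\|\nabla h\|_{r+1},\qquad\int_0^T\|\nabla u\|_{r+1}^2\,dt\le C\ell^{-2}. \tag{12}
$$

**Short times.** Let $t_\varepsilon\in[0,\ell^2]$ be arbitrary, and test (1) against $\varphi\in C_c^\infty(\mathbb R^d)$. By (6), (7) and $|f(s)|\le C(1+s^2)$,

$$
\Big|\int\big(u(t_\varepsilon)-u_0^\varepsilon\big)\varphi\Big|\le C_\varphi t_\varepsilon+o(1)\to0.
$$

So $u(t_\varepsilon)\rightharpoonup u_0$ in $L^2$. The convergence is strong, because $\|u(t_\varepsilon)\|_2\le\|u_0^\varepsilon\|_2\to\|u_0\|_2$. Also $v(t_\varepsilon)\to v_0$ in $L^2$. Hence (11) holds with $F(z,t)$ in place of $F(z,0)$, uniformly for $t\le\ell^2$.

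**Later times.** By (H3) and $b(0)=0$, we have $\lambda\cdot b(\lambda)\ge c|\lambda|^2$. The energy identity behind (6) therefore also gives $\varepsilon\int_0^T\|\nabla u\|_2^2\,dt\le C$. Choose $\tau\in[0,\ell^2]$ with

$$
\|\nabla u(\tau)\|_2^2\le C\varepsilon^{-1}\ell^{-2}.
$$

Multiply (1) by $-\Delta u$ and integrate. The dispersive term and the constant drift $f'(0)\cdot\nabla u$ contribute zero. The diffusion contributes $-\varepsilon\sum_j\int\nabla\partial_ju\cdot Db(\nabla u)\nabla\partial_ju$. By (H3) and (12),

$$
\frac12\frac d{dt}\|\nabla u\|_2^2+c\varepsilon\|\nabla^2u\|_2^2\le\int\big(f'(u)-f'(0)\big)\cdot\nabla u\,\Delta u\le C\|\nabla u\|_{r+1}\|\nabla^2u\|_2.
$$

Young's inequality and integration from $\tau$ give

$$
\int_\tau^T\|\nabla^2u\|_2^2\,dt\le C\varepsilon^{-2}\ell^{-2}. \tag{13}
$$

The function $\eta$ of the Lemma satisfies $|\eta''(s)-\eta''(0)|\le C|s|^\alpha$. So (12), with $h=w$, gives

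$$
\Big|\frac\delta2\int\eta'''(w)(\partial_jw)^3\Big|
=\Big|\delta\int\big(\eta''(w)-\eta''(0)\big)\,\partial_jw\,\partial_j^2w\Big|
\le C|\delta|\big(1+\|\nabla u\|_{r+1}\big)\big(1+\|\nabla^2u\|_2\big).
$$

The right side does not depend on $z$. By Cauchy–Schwarz, (12) and (13), its integral over $[\tau,T]$ is at most

$$
C|\delta|\,\varepsilon^{-1}\ell^{-2}=C|\delta|\,\varepsilon^{-(r+3)/(r+1)}\to0.
$$

Thus (10) holds on $[\tau,T]$, while (11) holds on $[0,\tau]$. Starting Duhamel's formula at $\tau$ proves (9), and Step 4 is unchanged. This completes the proof of the Theorem. ∎

## Appendix. Why "loc" cannot be omitted

This appendix is not used in the proof. It shows that the global statements printed in [4] fail for $p=1$, $s=6$.

**Proposition.** *Let $d=1$, $f=0$, $\delta=\varepsilon^3$ and $b(\lambda)=\lambda^r$ with $r\in\{1,3\}$. Let $0\ne u_0\in C_c^\infty$. For small $\varepsilon$ there are regular solutions $u^\varepsilon,\tilde u^\varepsilon$ of (1) whose data lie in $C_c^\infty$, tend to $u_0$ in $L^1\cap L^\infty$, and have $L^2$ norm at most $\|u_0\|_2$, but*

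$$
\|u^\varepsilon-\tilde u^\varepsilon\|_{L^6(0,T;L^1(\mathbb R))}\ge1.
$$

*Proof.* **Existence.** We first check that $C_c^\infty$ data in a fixed ball of $H^7$ have regular solutions on $[0,T]$ when $\varepsilon$ is small. For $r=1$ the equation is linear with constant coefficients.

For $r=3$, add $-\mu\partial_x^4u$ to the right side, which makes the equation semilinear parabolic. For $k\ge7$, Leibniz's rule and Sobolev embedding give

$$
\partial_x^{k+1}(u_x^3)=3u_x^2\,\partial_x^{k+2}u+6(k+1)u_xu_{xx}\,\partial_x^{k+1}u+R_k,\qquad\|R_k\|_2\le C_k\|u\|_{H^{k-1}}^2\|u\|_{H^k}.
$$

Multiply by $\partial_x^ku$, integrate by parts, and discard the dissipative terms. Uniformly in $\mu$ and $\delta$,

$$
\frac d{dt}\|\partial_x^ku\|_2^2\le C_k\,\varepsilon\,\|u\|_{H^{k-1}}^2\|u\|_{H^k}^2.
$$

Since $\|u\|_2$ is nonincreasing, this bounds the $H^7$ norm on $[0,T]$ for small $\varepsilon$, and then each higher norm in turn. Letting $\mu\to0$ along a subsequence gives a smooth solution.

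For the decay, write the equation as $u_t=au_{xx}+\delta u_{xxx}$, where $a=3\varepsilon u_x^2\ge0$ is bounded with all its derivatives. Put $\langle x\rangle=(1+x^2)^{1/2}$ and

$$
E=\sum_{j\le k}\int\frac{\langle x\rangle^n}{(1+\beta\langle x\rangle)^n}\,(\partial_x^ju)^2.
$$

Integration by parts gives $E'\le CE+C\sum_{j\le k+1}\int\langle x\rangle^{n-1}(\partial_x^ju)^2$, uniformly in $\beta\in(0,1]$. Gronwall's lemma, the limit $\beta\to0$ and induction on $n$ prove rapid decay.

**A spreading bump.** Fix $\varepsilon$. Let $S_t$ be the semigroup generated by $\varepsilon\partial_x^2+\delta\partial_x^3$ if $r=1$, and by $\delta\partial_x^3$ if $r=3$. Boundedness of the Airy function and Plancherel's theorem give

$$
\|S_t\phi\|_\infty\le C(\delta t)^{-1/3}\|\phi\|_1,\qquad\|S_t\phi\|_2\ge\|e^{\varepsilon t\partial_x^2}\phi\|_2.
$$

Let $\phi\ge0$, with $\|\phi\|_1=\varepsilon$, concentrate at a point. Then

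$$
\liminf\|S_t\phi\|_1\ge\liminf\frac{\|S_t\phi\|_2^2}{\|S_t\phi\|_\infty}\ge c_\varepsilon t^{-1/6}.
$$

Since $t^{-1/6}\notin L^6(0,T)$, Fatou's lemma provides $\phi\in C_c^\infty$ with $\|\phi\|_1=\varepsilon$ and $\|S_t\phi\|_{L^6_tL^1_x}\ge3$. Choose $L$ so that $\operatorname{supp}\phi\subset(-L/2,L/2)$ and $\|S_t\phi\|_{L^6_tL^1(|x|>L/2)}\le\frac12$.

**Many small bumps.** Define

$$
W_0=\frac1N\sum_{i=1}^N\phi(\cdot-R-iL),\qquad W=S_tW_0,\qquad I=R+\big[\tfrac L2,\ NL+\tfrac L2\big].
$$

Then $\|W_0\|_1=\varepsilon$ and $\|W(t)\|_{H^7}=O(N^{-1/2})$. The triangle inequality on each of the $N$ cells of $I$ gives

$$
\|W(t)\|_{L^1(I)}\ge\|S_t\phi\|_1-2\|S_t\phi\|_{L^1(|x|>L/2)}.
$$

Hence $\|W\|_{L^6_tL^1(I)}\ge2$.

Let $\tilde u$ and $u$ have data $(1-\varepsilon)u_0$ and $(1-\varepsilon)u_0+W_0$. These data have the required properties once $N$ is so large that $\|W_0\|_{H^7}\le\varepsilon\|u_0\|_2$. If $r=1$, then $u-\tilde u=W$ and we are done.

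If $r=3$, the $L^2$ energy estimate and the monotonicity of $\lambda^3$ give

$$
\sup_t\|u-\tilde u-W\|_2\le\varepsilon\int_0^T\big\|\big((\tilde u_x+W_x)^3-\tilde u_x^3\big)_x\big\|_2\,dt.
$$

As $R\to\infty$ the mixed terms tend to zero, and $\|(W_x^3)_x\|_2=O(N^{-3/2})$. Since $|I|=NL$, taking $R=R(N)$ large gives

$$
\sup_t\|u-\tilde u-W\|_{L^1(I)}=O(N^{-1}).
$$

Taking $N$ large finishes the proof. ∎
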